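# An infinite tower of black hole spacetimes with scalar field and its entropy spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric black holes with an event horizon and a cosmic horizon, for a minimally coupled scalar field with potential $V_1e^{\lambda\phi}-V_2e^{2\phi/\lambda}$. For $\lambda^2=2/3$, Yu and Gao found an exact solution and asked for the general one. We prove that every such black hole either belongs to a short list of exact solutions or has a node number $j\ge2$. For $0<\lambda^2<14/9$, a black hole exists for every $j\geq 2$ and every nonzero value of a continuous horizon parameter, and it is unique when $j$ is large. For $14/9\le\lambda^2<2$, one always has $j\le5$. The new solutions have the causal structure of the Schwarzschild–de Sitter spacetime. In the theory of Yu and Gao, the ratio of successive black hole entropies tends to $e^{\sqrt3\pi}$.

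## I. Introduction

Static solutions of the Einstein equations with a scalar source go back to Fisher [1]. If the potential is non-negative, the no-hair theorems [2] forbid such a field outside an asymptotically flat spherical black hole. A cosmic horizon changes the situation. Torii, Maeda and Narita [3] found hairy black holes with two horizons in a double-well potential, and further examples were obtained numerically in [4,5].

Yu and Gao [6] gave an exact example for a double-exponential potential. Their metric has no free parameter, and they left the general solution as an open question. Part of the answer is older, since the neutral limit of a solution of Chan, Horne and Mann [7] contains this metric with a free mass. Phase-space methods give the possible asymptotic forms for sums of exponentials [8], and more exact solutions are known for other potentials [9]. To our knowledge, it has not been decided whether the theory has two-horizon black holes besides the exact ones. We show that the exact ones are the bottom of an infinite tower.

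We work with

$$V=V_1e^{\lambda\phi}-V_2e^{2\phi/\lambda},\qquad V_1,V_2>0,\qquad 0<\lambda^2<2, \tag{1}$$

which contains the theory of [6] at $\lambda^2=2/3$. Let $R$ be the area radius. The function $u=\ln R+\phi/\lambda$, suitably normalized, vanishes identically on the solution of [6]. We write $u_-$ for its value on the event horizon, and $j$ for its number of zeros between the horizons. There are three results.

First, we classify the solutions with two regular horizons. Apart from the Nariai spacetime and three exact one-parameter families, all of them have $j\ge2$ and a strictly monotonic scalar field.

Second, let $\lambda^2<14/9$. We prove that **for every $u_-\neq0$ and every integer $j\ge2$ there is a black hole with these data**. For fixed $u_-$ it is unique once $j$ is large, and the entropies approach a geometric sequence.

Third, we show that the threshold is sharp. For $\lambda^2\ge14/9$, no solution has more than five nodes.

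The mechanism is an oscillation about a cone. It was discovered by Böhm [10], who constructed compact Einstein metrics by counting the critical points of a ratio of radii; see [11] for recent developments. We borrow his counting idea. Gibbons, Hartnoll and Pope studied the related horizons and their instabilities [12]. Horowitz, Wang and Ye [13] used numerical and perturbative arguments to obtain infinitely many anti-de Sitter black holes in six and seven dimensions. These works do not treat the boundary value problem between two horizons. Our main tool for that problem is the identity (10) below.

Sec. II gives the field equations and the exact solutions, and Sec. III the classification. The new black holes are constructed in Sec. IV. Sec. V treats large node numbers and Sec. VI the critical exponent. Physical properties are derived in Secs. VII and VIII, and Sec. IX concludes. We set $8\pi G=\hbar=1$ and use the signature $(-,+,+,+)$.

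## II. Black hole solutions

The Lagrangian is $\frac12\mathcal R-\frac12(\partial\phi)^2-V$. Put

$$p=2,\qquad q=\frac{2\lambda^2}{2-\lambda^2},\qquad n=p+q .$$

Then $\lambda^2<14/9$ is equivalent to $n<9$. A choice of the unit of length brings the potential to the form

$$V=\frac{n\Lambda}{2}e^{\lambda\phi}-\frac q2e^{2\phi/\lambda}. \tag{2}$$

The theory of [6], with $l=1$, has $q=1$, $n=3$ and $\Lambda=2k/3$. The potential is printed there with the opposite overall sign. The sign in (2) is the one for which the metric of [6] solves the field equations, and it agrees with the energy density given there.

Any static, spherically symmetric configuration can be written as

$$ds^2=C^q\left[-f\,dt^2+\frac{dx^2}{f}+B^2d\Omega^2\right],\qquad \phi=-\frac q\lambda\ln C, \tag{3}$$

with $f,B,C$ functions of $x$. Put $A=C^qf$, $R^2=w=B^pC^q$ and $d\xi=C^qdx$. The metric is then $-A\,dt^2+d\xi^2/A+R^2d\Omega^2$, for which the field equations are

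$$(R^2A_\xi)_\xi=-2R^2V,\quad (ARR_\xi)_\xi=1-R^2V,\quad R_{\xi\xi}=-\tfrac12R\phi_\xi^2,\quad (R^2A\phi_\xi)_\xi=R^2V_\phi .$$

Let a prime denote $d/dx$, and put $b=B'/B$, $c=C'/C$ and $H=w'/w=pb+qc$. Since $R^2A\,\partial_\xi=wf\,\partial_x$ and $2C^qV=n\Lambda-qC^{-2}$, these equations are equivalent to

$$(wf')'=-2\Lambda w, \tag{4}$$

$$(wfb)'=w(B^{-2}-\Lambda), \tag{5}$$

$$(wfc)'=w(C^{-2}-\Lambda), \tag{6}$$

$$p\frac{B''}{B}+q\frac{C''}{C}=H'+pb^2+qc^2=0. \tag{7}$$

The system is invariant under $x\to\eta x+x_0$, $f\to\eta^2f$, and under the exchange $(B,p)\leftrightarrow(C,q)$. Multiplying $x,B,C$ by $\sqrt\Lambda$ turns any $\Lambda>0$ into $\Lambda=1$. This scaling leaves unchanged the function

$$u=\ln(B/C)=\ln R+\phi/\lambda .$$

For $\Lambda=1$ there are the following exact solutions, with $\mu$ a constant.

(1) $B=C=1$ and $f=1-x^2$. This is the Nariai spacetime.

(2) $C=1$, $B=x$ and $f=1-\mu/x-x^2/3$. This is the Schwarzschild–de Sitter spacetime, with the scalar at the maximum of $V$.

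(3) $B=1$, $C=x$ and $f=\frac1{q-1}-\mu x^{1-q}-\frac{x^2}{q+1}$. For $q=1$ this is replaced by $f=\mu+\ln x-x^2/2$.

(4) $B=C=x$, so that $u\equiv0$, and

$$f=\frac1{n-1}-\frac{\mu}{x^{n-1}}-\frac{x^2}{n+1}. \tag{8}$$

Cases (3) and (4) are neutral members of the family (5.2) of [7]. The logarithmic solution is the limit in which that formula has a pole. The black hole of [6] is case (4) with $q=1$, $\mu=k/6$ and $x=\sqrt{2k/3}\,\hat r^2$, where $\hat r$ is the radial coordinate used there.

## III. Horizons and classification

A regular horizon is a zero of $f$ at which $f,B,C$ are smooth and $B,C>0$. A two-horizon solution has $f>0$ between regular horizons $x_-<x_+$. By (4), $wf'$ is strictly decreasing. Hence $f$ has a single maximum, and $f'(x_-)>0>f'(x_+)$.

We begin with an identity. Let $\beta=B''/B=b'+b^2$, and let $\Gamma$ be the left side of (7), not yet assumed to vanish. Eq. (5) reads $fb'+(f'+fH)b=B^{-2}-\Lambda$. Differentiate it, and remove $f''$ by (4) and $B^{-2}$ by (5). The result is $f\beta'+(2f'+fH)\beta+fb(Hb+H')=0$, that is,

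$$(f^2w\beta)'=-f^2w\,b\,[\,qc(b-c)+\Gamma\,]. \tag{9}$$

Adding $p$ times (9) to $q$ times its counterpart for $C$ gives $(f^2w^2\Gamma)'=0$. So (7) follows from (4)–(6) for any solution with a regular horizon. We are left with

$$Z'=-q\,f^2w\,bc\,(b-c),\qquad Z=f^2w\beta . \tag{10}$$

Next we solve the equations near a horizon. Place it at $x=0$ and normalize $f'(0)=1$. Eqs. (4)–(6) integrate to

$$wf'=w(0)-2\Lambda\!\int_0^x\! w,\qquad b=\frac1{wf}\int_0^x\! w(B^{-2}-\Lambda),\qquad c=\frac1{wf}\int_0^x\! w(C^{-2}-\Lambda). \tag{11}$$

These formulas give $f/x$, $b$ and $c$ as locally Lipschitz functions of $(\ln B,\ln C)$ in the supremum norm. One more integration yields a contraction on a small interval, and also on a small complex disc. Thus the data $B(0),C(0)>0$ determine a unique solution, which is analytic in $x$, in the data and in $\Lambda$.

We now give a criterion for a second horizon: *if $\Lambda>0$ and $b,c\ge0$ as long as $f>0$, then the solution reaches a second regular horizon.* Indeed, (7) gives $0\le H\le H_0=H(0)$. So $b$ and $c$ are bounded, and the solution continues while $f>0$. With $W=\int_0^xw$ we have $w(0)\le w\le w(0)+H_0W$. If $f$ stayed positive for all $x>0$, then $f'=[w(0)-2\Lambda W]/w$ would eventually lie below a negative constant, which is impossible. Hence $f$ has a zero $x_+$, and $f'(x_+)<0$. Because $wfb$ and $wfc$ tend to zero there, the solution obeys the integral equations (11) based at $x_+$. By uniqueness it is analytic at $x_+$.

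The converse follows from (10). Consider any two-horizon solution with $\Lambda=1$, and suppose that $bc<0$ at an interior point. Exchanging $B$ and $C$ if necessary, we may assume $\beta\ge0$ there. Reversing $x$ if necessary, we may also assume $b>0>c$. While these signs persist, (10) gives $Z'>0$. Then $B''>0>C''$, so the signs do persist. It follows that $Z(x_+)>0$, which contradicts $f(x_+)=0$. Therefore $bc\ge0$ everywhere.

Suppose that $b$ vanishes at an interior point. If $B=1$ there, uniqueness for (5) gives $B\equiv1$. Otherwise $b'\ne0$, so $b$ changes sign and $c$ must vanish at the same point. But then (7) gives $pb'+qc'=0$, so that $bc<0$ nearby. This is excluded. The same reasoning applies to $c$.

Hence either $B\equiv1$, or $C\equiv1$, or $x$ can be oriented so that $b,c>0$ between the horizons. If $B\equiv1$, $C\equiv1$ or $B\equiv C$, then (7) makes $B$ and $C$ linear in $x$, and we recover cases (1)–(4). When $b,c>0$, the functions $wfb$ and $wfc$ vanish at both horizons, so $B-1$ and $C-1$ change sign. Thus

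$$B_-,C_-<1<B_+,C_+ , \tag{12}$$

where the subscripts denote values at $x_\pm$. By (5) and (6), $b$ and $c$ are then positive at the horizons too.

It remains to count nodes. Subtracting (6) from (5) gives

$$(wfu')'=-whu,\qquad h=\frac{C^{-2}-B^{-2}}{u}>0 . \tag{13}$$

If $u\not\equiv0$, uniqueness shows that $u\neq0$ at the horizons, and that the interior zeros of $u$ and $u'$ are simple. Suppose $u'$ has $m$ interior zeros. Then $wfu'$ has $m+2$ zeros in $[x_-,x_+]$. Between consecutive ones, $u$ is monotonic and vanishes by Rolle's theorem. Hence

$$j=m+1. \tag{14}$$

Finally, $Z$ vanishes at both horizons. If $b,c>0$, Eq. (10) therefore forces $u'=b-c$ to have an interior zero.

We conclude that every two-horizon solution belongs to one of the cases (1)–(4), or to the following one.

(5) $B$ and $C$ are strictly increasing, $u_-\ne0$, and $j\ge2$.

In particular, the only solutions with $j=1$ are the exact ones in cases (2) and (3).

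## IV. New black holes

In this section we assume $n<9$ and show that case (5) occurs for every $u_-\neq0$ and every $j\ge2$.

Fix horizon data at $x=0$ with $B_-/C_-=e^{u_-}$ and $\max(B_-,C_-)=1$. We use $\Lambda\in(0,1)$ as a shooting parameter. By (12), this covers all solutions of case (5) with the given $u_-$, up to scaling. Initially $b,c>0$. Let $x_*$ be the first positive zero of $b$, $c$ or $f$, which exists by the criterion of Sec. III. We call $\Lambda$ a *hit* if $f(x_*)=0$, and a *miss* otherwise. A hit is a two-horizon solution.

Let $m(\Lambda)$ be the number of zeros of $u'$ in $(0,x_*)$. They are simple, and $u'(0)=B_-^{-2}-C_-^{-2}\ne0$. We establish four properties of $m$.

**(a) Near a miss, $m$ is constant.** Suppose $b(x_*)=0$; the case of $c$ is the same. Then $b'(x_*)<0$, since otherwise $B$ would be constant. If $c$ also vanished at $x_*$, we would have $c'(x_*)<0$, contradicting (7). So $x_*$ depends continuously on $\Lambda$, and $u'(x_*)\ne0$. The claim follows.

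**(b) Near a hit with $m=m_0$, one has $m=m_0$ or $m=m_0+1$.** Choose $x_1$ just below the second horizon $x_+$ of the hit. For nearby $\Lambda$, the solution is close to the hit on $[0,x_1]$, and $u'$ has exactly $m_0$ zeros there. On $[x_1,x_*]$, the functions $b$ and $c$ are bounded by $H_0/\min(p,q)$, and (4) gives

$$f'(x)\le f'(x_1)\,e^{-H_0(x-x_1)} .$$

Here $f(x_1)$ is small, while $f'(x_1)$ is close to $f'(x_+)<0$. So $x_*-x_1$ is as small as we wish, and $u$ stays close to the nonzero value $u_+$ of the hit. By (13), $wfu'$ is strictly monotonic on $[x_1,x_*]$. It therefore has at most one more zero.

**(c) For $\Lambda$ close to $1$, one has $m\le1$.** At $\Lambda=1$ one of $B,C$ is identically $1$, and the other is linear and increasing. This is a two-horizon solution of case (2) or (3), on which $u'$ has no zero and $u_+\ne0$. For nearby $\Lambda$, either $x_*\le x_1$ and $m=0$, or the argument in (b) applies.

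**(d) As $\Lambda\to0$, one has $m\to\infty$.** To see this, we introduce

$$r=w^{1/n},\qquad \tau=\ln r,\qquad z=\dot u,\qquad N=fr'^2,\qquad \sigma=\frac{pq}{n^2},$$

where a dot denotes $d/d\tau$. Then $\ln B=\tau+qu/n$ and $\ln C=\tau-pu/n$. The condition $b,c>0$ becomes $-n/q<z<n/p$. Eq. (7) becomes

$$r''=-\sigma r u'^2. \tag{15}$$

The difference and the weighted sum of (5) and (6) give

$$N\dot z+(\Sigma-\Lambda r^2)z=F,\qquad \dot N=\Sigma-\Lambda r^2-(n-1+\sigma z^2)N, \tag{16}$$

where

$$F=e^{-2qu/n}-e^{2pu/n},\qquad \Sigma=\frac{pe^{-2qu/n}+qe^{2pu/n}}{n}\ge1,\qquad \frac{d\Sigma}{du}=-2\sigma F .$$

Set $\Lambda=0$. By (11), $f'$, $b$ and $c$ stay positive. Since $b$ and $c$ are bounded, the solution exists for all $x>0$. The function $E=\Sigma+\sigma Nz^2$ satisfies

$$\dot E=\sigma z^2(\dot N-2\Sigma)\le-\sigma z^2 .$$

So $u$ is bounded and $\int z^2d\tau$ is finite. By (15), $d\ln r'/d\tau=-\sigma z^2$. Hence $r'$ has a positive lower bound, and $\tau\to\infty$.

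The second equation in (16) keeps $N$ in a compact subset of $(0,\infty)$ for large $\tau$. On the limit set of the orbit, $E$ is constant. There $z=0$, hence $u=0$, and hence $N=1/(n-1)$. We have shown that

$$X=\left(u,\ z,\ N-\tfrac1{n-1}\right)\to0 .$$

The linearization at $X=0$ contains $\ddot u+(n-1)\dot u+2(n-1)u=0$. Its full set of eigenvalues is $-(n-1)$ and $-\frac{n-1}2\pm i\omega$, where

$$\omega=\tfrac12\sqrt{(n-1)(9-n)}>0 . \tag{17}$$

Introduce polar coordinates by $\omega u=a\sin\psi$ and $z+\frac{n-1}2u=a\cos\psi$. We give $a$ the sign of $u_-$, so that $\psi\in(0,\pi)$ at the event horizon. For any $\Lambda$, Eq. (16) gives

$$\dot\psi=\omega+\Theta,\qquad \dot a/a=-\tfrac{n-1}2+\tilde\Theta . \tag{18}$$

Here $\Theta$ and $\tilde\Theta$ are smooth functions of $(\psi,a,N,\Lambda r^2)$ for $N>0$, and they vanish when $X=0$ and $\Lambda r^2=0$. Also $\dot\psi=\omega$ at every zero of $u$.

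For $\Lambda=0$ we obtain $\dot\psi\to\omega$, so $u$ and $u'$ have infinitely many simple zeros. Continuous dependence on compact intervals now proves (d).

We can now finish the construction. For $j\ge2$ define

$$\Lambda_j=\inf\{\Lambda\in(0,1):\ m(\Lambda)\le j-1\}.$$

By (c) and (d), $0<\Lambda_j<1$. Every neighborhood of $\Lambda_j$ contains points with $m\ge j$ and points with $m\le j-1$. By (a), $\Lambda_j$ is a hit. By (b), $m(\Lambda_j)=j-1$. By (14), the corresponding black hole has exactly $j$ nodes.

Scaling to $\Lambda=1$ places all these black holes in one and the same theory. They are distinct, since $u_-$ and $j$ are invariants of the solution.

## V. Large node numbers

We keep $n<9$ and $u_-\ne0$ fixed. We now set $\Lambda=1$ and use $s=\ln r_-$ as the shooting parameter. By (a)–(c), $m$ is bounded away from the limit $s\to-\infty$. So hits with $j\to\infty$ have $s\to-\infty$.

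On compact intervals of $\tau-s>0$, the vector $X$ is analytic in $\tau-s$ and $e^{2s}$. At $e^{2s}=0$ it is the solution studied in (d), which tends to zero. Choose a norm in which the linearized flow at $X=0$ contracts. While $X$ and $r$ are small, (16) and its variational equation give

$$\frac{d}{d\tau}\|X\|\le-\gamma\|X\|+Ke^{2\tau},\qquad \frac{d}{d\tau}\|\partial_sX\|\le-\gamma\|\partial_sX\|,$$

with positive constants $\gamma$ and $K$. After enlarging $K$, there is therefore an $L_0$ such that, for all sufficiently negative $s$,

$$\|X\|\le K\left(e^{-\gamma(\tau-s)}+e^{2\tau}\right),\qquad \|\partial_sX\|\le Ke^{-\gamma(\tau-s)} \tag{19}$$

on the interval $s+L_0\le\tau\le-L_0$.

Take $L\ge L_0$ and put $\epsilon_L=e^{-\gamma L}+e^{-2L}$. Below, $o(1)$ refers to $s\to-\infty$ at fixed $L$, and the constants in $O(\epsilon_L)$ are independent of $L$ and $s$.

The functions $\Theta$, $\tilde\Theta$ and $\partial_\psi\Theta$ are $O(\|X\|+r^2)$. By (19), their integrals over $[s+L,-L]$ are $O(\epsilon_L)$, and so is that of $\|\partial_sX\|$. The derivative $\partial_s\psi$ obeys

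$$\frac{d}{d\tau}\partial_s\psi=(\partial_\psi\Theta)\,\partial_s\psi+O(\|\partial_sX\|),$$

and it equals $-\dot\psi+o(1)$ at $\tau=s+L$. Integrating this equation and (18), we find at $\tau=-L$

$$\psi=-\omega s+c_L+O(\epsilon_L)+o(1),\qquad \partial_s\psi=-\omega+O(\epsilon_L)+o(1), \tag{20}$$

where $c_L$ is independent of $s$. At the same point, $a$, $\partial_sa$ and $\partial_sN$ tend to zero. Moreover, $N$ tends to

$$N_\infty=\frac1{n-1}-\frac{r^2}{n+1},$$

because the difference $D=N-N_\infty$ satisfies $\dot D=-(n-1)D+O(a^2)$.

Now consider hits. Let $\tau_\infty$ be the zero of $N_\infty$, so that $e^{2\tau_\infty}=(n+1)/(n-1)>1$. By continuous dependence, $(u,z,N)\to(0,0,N_\infty)$ up to any fixed $\tau<\tau_\infty$. Since $z$ is bounded, $u$ remains small in a small neighborhood of $\tau_\infty$. There $\dot N\le\Sigma-r^2$ lies below a negative constant. It follows that the data at the cosmic horizon converge:

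$$(\tau_+,u_+)\to(\tau_\infty,0). \tag{21}$$

Solutions launched inward from a regular horizon with data near $(\tau_\infty,0)$ extend to $\tau=-L$ and are analytic in the data. The function $u$ vanishes identically when $u_+=0$, so $u/u_+$ is analytic as well. Normalize the polar coordinates of these solutions by requiring the angle to lie in $(0,\pi)$ at $\tau_+$. Their angle, their signed amplitude $\hat a$ and their value of $N$ at $\tau=-L$ are then analytic in $(\tau_+,u_+)$.

The map $(\tau_+,u_+)\mapsto(\hat a,N)$ is locally invertible. Indeed, $\hat a$ is $u_+$ times a nonvanishing function. At $u_+=0$, $N$ is given by (8) with $x=r$, and $d\mu/dr_+=r_+^{n-2}(1-r_+^2)\ne0$. So the angle is an analytic function $\Phi_L(\hat a,N)$.

The angle $\psi$ crosses a multiple of $\pi$ upward at each node. Hence a hit with a large number $j$ of nodes satisfies, at $\tau=-L$,

$$\psi-\Phi_L\big((-1)^ja,\,N\big)=j\pi . \tag{22}$$

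Fix a large $L$. By (20), for either parity of $j$, the left side is strictly decreasing in $s$ when $s$ is sufficiently negative. Thus **for all large $j$ there is exactly one black hole with the given $u_-$**.

Call its parameter $s_j$. Eqs. (20) and (22) show that the upper and lower limits of $\omega s_j+j\pi$ are finite and differ by $O(\epsilon_L)$. Since $L$ is arbitrary, the sequence converges:

$$\ln r_-=-\frac{\pi j}{\omega}+\mathrm{const}+o(1)\qquad(j\to\infty). \tag{23}$$

The constant depends only on $u_-$ and $\lambda$.

## VI. Critical exponent

We now let $n\ge9$ and $\Lambda=1$, and prove that every solution of case (5) has $j\le5$. Define

$$Y=\frac{n\beta}{q\,\tau'^2},\qquad g=z\left(1+\frac{qz}n\right)\left(1-\frac{pz}n\right),\qquad \alpha=\frac{\dot f}{f}.$$

Note that $g$ has the sign of $z$. We have $u''=n\beta/q-(b+c)u'$ and $\tau''=-(1+\sigma z^2)\tau'^2$. Together with (10), these give

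$$\dot z=Y-g,\qquad \dot Y=-ng-(2\alpha+n-2-2\sigma z^2)Y . \tag{24}$$

So the ratio $y=g/Y$ satisfies

$$\dot y=1+(n-3+2\alpha)y+ny^2+2\chi z(1-y)+\sigma z^2(y-3),\qquad \chi=\frac{q-p}{n}>0 . \tag{25}$$

We also need a bound on $\dot\alpha$. Eq. (4) can be written as

$$\dot\alpha=-\alpha^2-(n-1-\sigma z^2)\alpha-\frac{2}{f\tau'^2}.$$

By (15), $r'$ is non-increasing. Therefore

$$-wf'<2\int_{x_-}^xr^n\,dx\le\frac{2r^{n+1}}{(n+1)r'} ,$$

which means $-(n+1)\alpha<2/(f\tau'^2)$. Hence

$$\dot\alpha<(2+\sigma z^2)\alpha-\alpha^2 . \tag{26}$$

In particular, $\alpha$ decreases wherever $\alpha\le0$. We compare $y$ with the non-decreasing function

$$y_0=-\nu+\frac3n\max(-\alpha,0),\qquad \nu=\frac{3(n-5)}{4n},$$

for which

$$1-(n-3)\nu+n\nu^2=-\frac{(n-9)(3n+5)}{16n}\le0 . \tag{27}$$

Consider a point where $y=y_0$. If $\alpha<0$, insert $y=-\nu-3\alpha/n$ into (25) and use (26). The terms proportional to $\alpha$ and $\alpha^2$ cancel, and the terms in $z^2$ combine into $-\sigma(3+\nu)z^2$. If $\alpha\ge0$, then $y=-\nu$ and $z\ne0$, and the extra term $2\alpha y$ in (25) is non-positive. In both cases (27) gives, with $\dot y_0$ the left derivative,

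$$\dot y-\dot y_0<2\chi z(1-y_0). \tag{28}$$

At an interior zero of $Y$ we have $g\ne0$, since otherwise (24) would give $z\equiv0$. There $\dot Y=-ng$. So $Y$ changes sign, and $y$ jumps from $+\infty$ to $-\infty$. At the event horizon, (10) shows that $Y$ tends to zero with sign opposite to that of $z$. So $y$ starts from $-\infty$ there too.

Consequently, each nodal interval of $Y$ that ends at an interior zero contains a first point where $y=y_0$. At that point $\dot y-\dot y_0\ge0$. Since $z$ has the sign of $yY$, Eq. (28) gives

$$Y\,y_0(1-y_0)>0 .$$

The factor $y_0(1-y_0)$ changes sign at most twice, because $y_0$ is monotonic. The sign of $Y$ alternates from one interval to the next. Hence $Y$ has at most three interior zeros.

Finally, $(BCu')'=nBC\beta/q$. By Rolle's theorem, the $j-1$ interior zeros of $u'$ produce at least $j-2$ interior zeros of $Y$. Therefore $j\le5$. Together with Sec. IV, this shows that the node number is unbounded exactly when $\lambda^2<14/9$.

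## VII. Causal structure and energy conditions

We continue a solution of case (5), with $\Lambda=1$, through its two horizons.

Beyond $x_+$, Eq. (4) keeps $f$ negative and decreasing. By (12), $B,C>1$ there initially, so (5) and (6) keep $b,c>0$. These are bounded by (7), and the solution exists for all $x>x_+$. Since $r$ is concave, $\int_{x_+}^xw\ge w\,(x-x_+)/(n+1)$. Then (4) gives

$$f\le-\frac{(x-x_+)^2}{n+1}.$$

Thus the tortoise coordinate $\int dx/f$ converges at infinity, while the affine parameter $\int C^qdx$ diverges. The region ends at a spacelike infinity.

Inside $x_-$, the same equations give $f<0$, $f'>0$ and $b,c>0$. There is no inner horizon. By the concavity of $r$, the solution ends at a finite value of $x$. If $w$ did not tend to zero there, $B$ and $C$ would stay away from zero, and (11) would allow the solution to continue. Hence $R\to0$. The sectional curvature $(1-AR_\xi^2)/R^2\ge R^{-2}$ diverges, and with it the Kretschmann scalar. The tortoise coordinate stays finite, so the singularity is spacelike.

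Every new solution therefore has the Penrose diagram of the Schwarzschild–de Sitter spacetime.

Between the horizons, the energy density and the radial pressure are $\frac12(\partial\phi)^2\pm V$, and the tangential pressure is minus the energy density. The null energy condition always holds. The weak and dominant conditions hold throughout this region exactly when $V\ge0$ there. As $C$ is increasing, this means $C_-^2\ge q/n$. By (23), it fails near the event horizon for large $j$.

## VIII. Thermodynamics and shadow

With $\Lambda=1$, the entropies and temperatures of the horizons are

$$S_\pm=8\pi^2r_\pm^n,\qquad T_\pm=\frac{|f'(x_\pm)|}{4\pi}.$$

In case (5) we have $H>0$, so $S_+>S_-$. Multiplying $f''+Hf'=-2$ by $2f'$ and integrating gives

$$f'(x_+)^2-f'(x_-)^2=-2\int_{x_-}^{x_+}Hf'^2dx<0 .$$

The black hole is thus always hotter than the cosmic horizon.

For $n<9$ and fixed $u_-$, Eqs. (21) and (23) give the entropy spectrum as $j\to\infty$:

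$$S_+^{(j)}\to8\pi^2\left(\frac{n+1}{n-1}\right)^{n/2},\qquad \frac{S_-^{(j)}}{S_-^{(j+1)}}\to e^{\pi n/\omega}. \tag{29}$$

Both limits are independent of $u_-$. In the theory of [6], $n=3$ and $\omega=\sqrt3$. The ratio is then $e^{\sqrt3\pi}\approx231$, for all $k>0$ and $l>0$.

Null geodesics are governed by the potential $f/B^2$. Eqs. (4) and (5) give

$$\left[wf\left(\ln\frac f{B^2}\right)'\right]'=-\frac{2w}{B^2}<0 .$$

The bracket is positive at $x_-$ and negative at $x_+$. So each solution has exactly one photon sphere $x_c$ between its horizons, however many nodes it has, and this sphere is unstable. A static observer at $x_o$ sees a shadow whose angular radius satisfies

$$\sin^2\theta_s=\frac{f(x_o)\,B(x_c)^2}{B(x_o)^2\,f(x_c)} .$$

## IX. Conclusion and Discussion

We have shown that adding a mass parameter to the metric of Yu and Gao does not give the general two-horizon black hole. For every $k>0$, their theory also contains a black hole for each $u_-\ne0$ and each $j\ge2$. This includes $k\ge3/2$, where their own metric has no static region between two horizons. The same holds for the potential (1) whenever $\lambda^2<14/9$, and the infinite tower disappears exactly at that value.

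Secs. III–V use the value $p=2$ only to name the exact solutions. For integers $p,q\ge2$, Eqs. (4)–(7) are the vacuum equations $R_{\mu\nu}=\Lambda g_{\mu\nu}$ for

$$-f\,dt^2+\frac{dx^2}{f}+B^2g_p+C^2g_q ,$$

where $g_p$ and $g_q$ are round metrics with Ricci curvature one. We therefore also obtain infinite towers of static vacuum black holes with $\Lambda>0$ and horizon topology $S^p\times S^q$, in spacetime dimensions six to ten.

Several questions remain open. The new solutions are established by an existence proof and are not given in closed form. We have proved uniqueness only for large $j$, and we do not claim that the bound $j\le5$ is optimal. We have not studied stability. The oscillation of $u$ is the static counterpart of the instability of product horizons found in [12], so we expect the tower to be unstable.
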